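\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\f}{\varphi}
\newcommand{\F}{\Phi}
\newcommand{\s}{\sigma}
\newcommand{\mG}{\hat g}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gj}{\mathfrak j}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\lper}{\lambda_{\mathrm{per}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The H\"older exponent of nonarchimedean Green functions]
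{The H\"older Exponent of Nonarchimedean Green Functions and
Periodic Points on Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be an endomorphism of $\PP^N$ of degree $d\ge2$ over a complete
algebraically closed nonarchimedean field. We determine the critical
H\"older exponent of its Green function. In characteristic zero, for every
$N$ and every residue characteristic, it is the infimum of
$n\log d/\log|\xi|$ over the multipliers $\xi$ with $|\xi|>1$ of the points
of period $n$, for all $n$. In any characteristic, if the exponent is
infinite, then the Green function is uniformly locally constant. It follows
that in characteristic zero the Julia set is empty exactly when no periodic
point has an expanding multiplier. We also find the best lower bound for the
exponent in terms of the resultant.
\end{abstract}

\maketitle

\section*{Introduction}

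Throughout, $K$ is a complete algebraically closed field whose absolute value
is nonarchimedean and nontrivial. We write $\|\cdot\|$ for the largest
absolute value of the entries of a vector or matrix, or of the coefficients
of a polynomial map. The space $\PP^N(K)$, $N\ge1$, carries the chordal metric
\[
  \Delta([x],[x'])=\frac{\max_{i,j}|x_ix'_j-x_jx'_i|}{\|x\|\,\|x'\|}.
\]
Let $\f:\PP^N_K\to\PP^N_K$ be a morphism of degree $d\ge2$, and let $\F$ be a
homogeneous lift of $\f$ to $K^{N+1}$. The (modified) \emph{Green function} is
\[
  \mG([x])=\lim_{n\to\infty}d^{-n}\log\|\F^n(x)\|-\log\|x\|.
\]
A change of lift adds a constant to $\mG$. Let $R=|\Res(\f)|\in(0,1]$ be the
absolute value of the Macaulay resultant of a lift with $\|\F\|=1$.

Kawaguchi and Silverman \cite{KS} proved that $\mG$ is H\"older continuous,
with exponent $\log d/\log\max\{2d,R^{-2}\}$. They also showed that the Fatou
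set, the largest open subset of $\PP^N(K)$ on which the iterates are
equicontinuous, is the locus where $\mG$ is locally constant, and also the
locus where the iterates are locally uniformly Lipschitz. Gauthier
\cite[Theorem~3.1]{Gau}, working in characteristic zero, improved the exponent
to $\log d/\log R^{-2}$. Exponents larger than $1$ are meaningful here because
$\Delta$ is an ultrametric.

Our aim is to find the exact exponent of each map. Let
$\alpha(\f)\in(0,\infty]$ be the supremum of the $\alpha$ for which $\mG$ is
$\alpha$-H\"older on $\PP^N(K)$. Let $L_n\ge1$ be the Lipschitz constant of
$\f^n$. A \emph{multiplier of period $n$} is an eigenvalue of the derivative
of $\f^n$ at a fixed point of $\f^n$ in $\PP^N(K)$. We put
\begin{align*}
  \lambda(\f)&=\lim_{n\to\infty}L_n^{1/n},\\
  \lper(\f)&=\sup\bigl\{\max(1,|\xi|)^{1/n}:
     n\ge1,\ \text{$\xi$ a multiplier of period $n$}\bigr\}.
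\end{align*}
The limit exists by submultiplicativity. We read $\log d/\log1$ as $\infty$.

\begin{theorem}\label{thm:main}
Let $\f:\PP^N_K\to\PP^N_K$ be a morphism of degree $d\ge2$.
\begin{enumerate}
\item For $\alpha>0$, the function $\mG$ is $\alpha$-H\"older if and only if
$L_n=O(d^{n/\alpha})$. Hence $\alpha(\f)=\log d/\log\lambda(\f)$.
\item If $K$ has characteristic zero, then $\lambda(\f)=\lper(\f)$, so
\[
  \alpha(\f)=\frac{\log d}{\log\lper(\f)}.
\]
\item If $\alpha(\f)=\infty$, then $(L_n)$ is bounded, and there is an $r>0$
such that $\mG$ is constant on every disk of radius $r$.
\item If $R<1$, then for all $P,Q\in\PP^N(K)$,
\[
  |\mG(P)-\mG(Q)|\le\frac{d\log R^{-1}}{d-1}\,
  \Delta(P,Q)^{\log d/\log R^{-1}}.
\]
For all $N$, $d$ and $R\in|K^*|$ with $R<1$, there is a map with
$|\Res(\f)|=R$ and $\alpha(\f)=\log d/\log R^{-1}$.
\end{enumerate}
\end{theorem}

When $R=1$ the Green function is constant. Parts (b) and (c) are the
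substance of the theorem. They need no assumption on the residue
characteristic or on ramification, and together they describe the maps whose
Julia set (the complement of the Fatou set) is empty.

\begin{corollary}\label{cor:main}
If $K$ has characteristic zero, the following are equivalent.
\begin{enumerate}
\item The Julia set of $\f$ is empty.
\item Every multiplier of $\f$ has absolute value at most $1$.
\item $\mG$ is $\alpha$-H\"older for every $\alpha>0$.
\item The iterates of $\f$ have a common Lipschitz constant on $\PP^N(K)$.
\item $\mG$ is constant on all disks of some fixed radius.
\end{enumerate}
\end{corollary}

\begin{remark}
Over $\CC$, the lower bound for the H\"older exponent in terms of the growth
of derivatives is classical; see Diller and Guedj \cite[Theorem~1.1]{DG}. For
rational maps of $\PP^1(\CC)$, Przytycki showed that this growth is detected
by periodic points; see the account in \cite{BYZ}.

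Much is known on the nonarchimedean line. Rumely and Winburn \cite{RW} proved
$L_1\le R^{-1}$. The relation between the Julia set and repelling cycles was
studied by B\'ezivin \cite{Bez}. For tame maps, the equivalence of (a) and (b)
in Corollary~\ref{cor:main} is part of a result of Favre and Rivera-Letelier
\cite[Corollaire~D]{FRL}. More recently, Truong \cite{Tru} has treated cubic
maps, and Fan, Nie and Wang \cite{FNW} have studied repelling cycles together
with the growth rate of spherical derivatives. What is new in (b) and (c) of
Theorem~\ref{thm:main} is above all that $N$ is arbitrary. For $N\ge2$ an orbit
may expand in one direction and be neutral in another, and it need not recur,
so the usual closing arguments do not apply.
\end{remark}

\begin{remark}
Two questions are not settled here. We do not know whether
Theorem~\ref{thm:main}(b) holds for all $N$ in positive characteristic. When
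$\alpha(\f)<\infty$, we do not know whether $\mG$ is always H\"older of
exponent exactly $\alpha(\f)$. By~(a), this is equivalent to
$L_n=O(\lambda(\f)^n)$.
\end{remark}

Part (b) is a nonlinear analogue of the Berger--Wang formula for the joint
spectral radius \cite{BW}; see \cite{Bre} for matrices over valued fields.
Its proof uses a trace formula of Woods Hole type, in the spirit of Atiyah and
Bott \cite{AB} and Ruelle \cite{Rue}. We regard the transfer operators in that
formula as module structures, as is done with Cartier operators in
\cite{And,BB}. The point is to show that the terms of the formula cannot
cancel, and for this we use complex repelling cycles, supplied by a theorem of
Dinh, Nguy\^en and Truong \cite{DNT}. The proof of (c) combines a version of
the invariant norms of Rota and Strang \cite{RS} with an inequality of
Bernstein--Walsh type.

Parts (a) and (d) are proved in Section~\ref{sec:osc}. In
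Section~\ref{sec:cones} we pass from Lipschitz constants to derivatives and
set up an induction over invariant subvarieties. Section~\ref{sec:BW} contains
the Bernstein--Walsh inequality, and in Section~\ref{sec:bounded} we use it to
prove~(c). Section~\ref{sec:trace} is devoted to the trace formula. In
Section~\ref{sec:periodic} we prove (b) and the corollary.

\section{Lipschitz constants and the oscillation of the Green function}
\label{sec:osc}

In this section we compare the oscillation of $\mG$ on a disk with the
Lipschitz constants of the iterates, in both directions.

We use two standard facts about an analytic function $f$ on a closed polydisk
$\bar B(x,r)$ with $r\in|K^*|$; see \cite[\S5.1]{BGR} and \cite[\S6]{KS}.
First, $f$ is Lipschitz with constant $r^{-1}\sup|f|$ (Cauchy's estimate).
Second, if $f$ has no zero, then $|f|$ is constant. We also recall that
\begin{equation}\label{eq:chordal}
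  \Delta([x],[x'])\le\|x-x'\|/\|x\|,
\end{equation}
with equality for a suitable lift $x'$ of the second point satisfying
$\|x'\|=\|x\|$. Two points at distance less than $1$ have their largest
coordinates in the same positions \cite[\S1]{KS}.

In this section we take $\|\F\|=1$. Then
$R\|x\|^d\le\|\F(x)\|\le\|x\|^d$ by \cite[\S2]{KS}. With
$c_\f=(\log R^{-1})/(d-1)$, it follows that $-c_\f\le\mG\le0$. Moreover,
\begin{equation}\label{eq:functional}
  \log\|\F^n(x)\|=d^n\mG([x])-\mG(\f^n([x]))\qquad\text{if $\|x\|=1$.}
\end{equation}

\begin{proposition}\label{prop:osc}
Let $D\subset\PP^N(K)$ be a closed disk of radius $r\in|K^*|$, $r<1$. Let
$L_n(D)$ be the Lipschitz constant of $\f^n$ on $D$, and let
$\osc_D\mG=\sup_D\mG-\inf_D\mG$.
\begin{enumerate}
\item If $rL_n(D)<1$, then $\|\F^n(x)\|/\|x\|^{d^n}$ is constant for
$[x]\in D$, and $\osc_D\mG\le c_\f d^{-n}$.
\item For every $n$ we have $rL_n(D)\le\exp(c_\f+d^n\osc_D\mG)$.
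\end{enumerate}
\end{proposition}

\begin{proof}
The disk $D$ is the image of a polydisk $\bar B(x,r)$ with $\|x\|=1$.

(a) The set $\f^n(D)$ has diameter less than $1$, so one coordinate of $\F^n$
is largest throughout $\bar B(x,r)$. This coordinate has no zero, so its
absolute value is constant. Now apply \eqref{eq:functional}.

(b) Cauchy's estimate and \eqref{eq:chordal} give
$rL_n(D)\le\sup\|\F^n\|/\inf\|\F^n\|$, the extrema being taken over
$\bar B(x,r)$. Apply \eqref{eq:functional} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Suppose that $L_n\le Cd^{n/\alpha}$ for all $n\ge0$. We claim that
\begin{equation}\label{eq:holder}
  |\mG(P)-\mG(Q)|\le d\,c_\f\,\bigl(C\Delta(P,Q)\bigr)^\alpha.
\end{equation}
Put $r=\Delta(P,Q)>0$. The claim is trivial if $Cr\ge1$. Otherwise let $n$ be
the largest integer with $Cd^{n/\alpha}r<1$. Proposition~\ref{prop:osc}(a)
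bounds the left side by $c_\f d^{-n}$, and $d^{-n-1}\le(Cr)^\alpha$.

Conversely, suppose that $\mG$ is $\alpha$-H\"older. Given $n$, choose
$r\in|K^*|$ with $\frac12d^{-n/\alpha}\le r<d^{-n/\alpha}$. Then
$d^n\osc_D\mG$ is bounded independently of $n$ and of the disk $D$ of radius
$r$. By Proposition~\ref{prop:osc}(b), $L_n(D)=O(1/r)$. Distances larger than
$r$ are expanded by a factor at most $1/r$. Hence $L_n=O(d^{n/\alpha})$.
\end{proof}

The standard affine charts are isometries on the unit polydisk, so a
multiplier $\xi$ of period $n$ satisfies $|\xi|^j\le L_{nj}$ for all $j$. Thus
\begin{equation}\label{eq:easy}
  \lper(\f)\le\lambda(\f).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(d)}]
For $\|x\|=\|x'\|=1$ we have $\|\F(x)-\F(x')\|\le\|x-x'\|$ and
$\|\F(x)\|\ge R$. So \eqref{eq:chordal} gives $L_1\le R^{-1}$, and the
inequality is \eqref{eq:holder} with $C=1$.

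For sharpness, choose $\varpi$ with $|\varpi|=R$. The residue field is
infinite, so there are $a_1,\dots,a_N$ with $|a_i|\le1$ such that
$|\sum a_iz_i|=1$ for each of the finitely many nonzero $z\in K^N$ satisfying
$z_i^d=z_i$ for all $i$. Put
\[
  \F_0=x_0^{d-1}\Bigl(\varpi x_0+\sum_{i=1}^Na_ix_i\Bigr),\qquad
  \F_i=x_0^{d-1}x_i-x_i^d\quad(1\le i\le N).
\]
By Poisson's formula \cite{Jou}, the resultant is, up to sign, the product of
$\F_0(1,z)$ over the solutions of $z_i^d=z_i$, counted with multiplicity. The
solution $z=0$ is simple, so $|\Res(\f)|=R$. The derivative of $\f$ at the
fixed point $(1:0:\dots:0)$ is multiplication by $\varpi^{-1}$. Hence
$\lambda(\f)=R^{-1}$, and we conclude by (a).
\end{proof}

\section{Derivatives along invariant cones}\label{sec:cones}

From now on we scale the lift so that $\|\F(x)\|\ge\|x\|^d$ for all $x$. Then
$\|\F\|\ge1$, and the sets
\[
  B_n=\{x\in K^{N+1}:\|\F^n(x)\|\le1\}
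\]
decrease with $n$. They contain all periodic points of $\F$. They also contain
every $x$ with $\|x\|\le1/\|\F\|$, since such points satisfy
$\|\F(x)\|\le\|x\|$. Let $A_n$ be the Jacobian matrix of $\F^n$, and let
$A=A_1$. The letters $C$ and $c$ denote positive constants that may change
from line to line, but never depend on $n$ or on the point considered.

\begin{definition}
A \emph{cone} is a nonempty closed subvariety $Z\subset\Aff^{N+1}$, possibly
reducible, defined by homogeneous equations. It is \emph{invariant} if
$\F(Z)\subset Z$. We put
\[
  Z_n=Z\cap B_n,\qquad M_n(Z)=\sup_{x\in Z_n}\|A_n(x)\|.
\]
For invariant $Z$ this sequence is submultiplicative, and we write
$\rho(Z)=\lim M_n(Z)^{1/n}$.
\end{definition}

\begin{lemma}\label{lem:shadow}
Let $Z$ be an invariant cone, and let $M,\mu\ge1$ satisfy $M_j(Z)\le M\mu^j$
for $0\le j\le n$. If $x\in Z_n$ and $\|t\|\le(\|\F\|M^2\mu^n)^{-1}$, then
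\[
  \|\F^j(x+t)-\F^j(x)\|\le M\mu^j\|t\|\le1/\|\F\|\qquad(0\le j\le n).
\]
\end{lemma}

\begin{proof}
Put $x_j=\F^j(x)$ and $t_j=\F^j(x+t)-x_j$. We have $t_{i+1}=A(x_i)t_i+q_i$,
where $\|q_i\|\le\|\F\|\,\|t_i\|^2$ as long as $\|t_i\|\le1$. Hence
\[
  t_j=A_j(x)t+\sum_{i<j}A_{j-1-i}(x_{i+1})q_i.
\]
If the assertion holds for all $i<j$, then the $i$th summand has norm at most
$\|\F\|M^3\mu^{j+i-1}\|t\|^2\le M\mu^j\|t\|$.
\end{proof}

\begin{proposition}\label{prop:LM}
For $\mu\ge1$, we have $L_n=O(\mu^n)$ if and only if
$M_n(\Aff^{N+1})=O(\mu^n)$.
\end{proposition}

\begin{proof}
Let $0\ne x\in B_n$. By Proposition~\ref{prop:osc}(a), $\|\F^n\|$ is constant
on $\bar B(x,r\|x\|)$ for $r<1/L_n$. Cauchy's estimate gives
\[
  \|A_n(x)\|\le L_n\|\F^n(x)\|/\|x\|\le\|\F\|L_n,
\]
where the last step is checked separately for $\|x\|\le1/\|\F\|$ and for
$\|x\|>1/\|\F\|$.

Conversely, suppose that $M_n(\Aff^{N+1})\le M\mu^n$ for all $n$. Let
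$\Delta(P,Q)\le(\|\F\|M^2\mu^n)^{-1}$. Choose a lift $x$ of $P$ with
$\|\F^n(x)\|=1$. Then $\|x\|\le1$, so $Q$ has a lift $x+t$ with
$\|t\|\le\Delta(P,Q)$. Lemma~\ref{lem:shadow} and \eqref{eq:chordal} give
$\Delta(\f^n(P),\f^n(Q))\le M\mu^n\Delta(P,Q)$. It follows that
$L_n\le\|\F\|M^2\mu^n$.
\end{proof}

\begin{remark}\label{rem:induction}
Theorems~\ref{thm:bounded} and~\ref{thm:periodic} below bound $M_n(Z)$ for all
invariant cones. We prove them for all $\f$ at once, by induction on $\dim Z$.
The case $Z=\{0\}$ is trivial.

In general, assign to each irreducible component of $Z$ a component containing
its image. Some power of this assignment is idempotent. So there are $m\ge1$
and components $Z^i$, invariant under $\F^m$, whose union contains $\F^m(Z)$.
Then
\[
  M_n(Z)\le C\max_iM_{mj}(Z^i)\qquad\text{for $m(j+1)\le n<m(j+2)$.}
\]
The lift $\F^m$ satisfies our normalization, and passing from $\f$ to $\f^m$
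raises both $\lambda$ and $\lper$ to the $m$th power. It is therefore enough
to treat an irreducible invariant cone $Z\ne\{0\}$, assuming the result for
all invariant cones $Y\subsetneq Z$.
\end{remark}

For such a $Z$ we use the following notation. Let $e=\dim Z$, let $S=K[Z]$,
let $F$ be its fraction field, and let $\bar S$ be its normalization. The
rings $S$ and $\bar S$ are graded. The endomorphism $\s(f)=f\circ\F$ is
injective and finite, and it multiplies degrees by $d$. By integrality, the
preimage under $\s^n$ of a nonzero ideal of $S$ is nonzero.

Choose linear forms $y_1,\dots,y_e$ of norm $1$ such that
$\pi=(y_1,\dots,y_e):Z\to\Aff^e$ is finite and separable and satisfies
\[
  \|\pi(x)\|=\|x\|\qquad(x\in Z).
\]
The last condition holds, over every extension of $K$, when the reductions of
the $y_i$ have no common zero on the reduction of the projective variety
defined by $Z$. Such choices are Zariski dense, so separability can be
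arranged too. Let $\nu=\deg\pi$. Let $\theta$ be a linear form of norm $1$
generating $F$ over $K(y)$, and let $\gd\in K[y]$ be its discriminant. Then
$\gd$ is nonzero and homogeneous, and $\gd\bar S\subset K[y,\theta]$.

We shall often use the following fact. Let $\Psi$ be a finite surjection from
an irreducible variety onto an affine space, and let $f$ be a regular
function. Then the characteristic polynomial $X^m+\sum p_iX^{m-i}$ of $f$ has
polynomial coefficients, and its set of roots at $z$ is $f(\Psi^{-1}(z))$. In
particular,
\begin{equation}\label{eq:roots}
  \max_{\Psi(x)=z}|f(x)|=\max_i|p_i(z)|^{1/i}.
\end{equation}

\begin{lemma}\label{lem:trap}
Let $0\ne s\in S$ be homogeneous of positive degree. There are an invariant
cone $Y\subsetneq Z$ and an integer $b\ge1$ with the following property. For
every $\epsilon>0$ there is an $\eta>0$ such that each $x\in Z_0$ with
$|s(\F^i(x))|<\eta$ for $0\le i<b$ is within distance $\epsilon$ of a point
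of $Y$. This holds over every complete algebraically closed extension of $K$.
\end{lemma}

\begin{proof}
Let $Y\subset Z$ be the common zero set of all the $\s^i(s)$. It is cut out by
those with $i<b$, for some $b$.

Let $Y'$ be a component of $Y$, with a finite linear surjection $\pi'$ onto an
affine space. Taking a norm along $\pi'$, we obtain a polynomial in
$(x,w)\in\Aff^{N+1}\times\Aff^{N+1}$ whose value is $\prod w\cdot(x-x')$. The
product runs over the $x'\in Y'$ with $\pi'(x')=\pi'(x)$, with positive
multiplicities. Its coefficients with respect to $w$ vanish for $x\in Y'$, and
by Gauss's lemma the largest has absolute value $\prod\|x-x'\|$.

Multiplying over the components, we get finitely many polynomials that vanish
on $Y$ and can be simultaneously small only near $Y$. By the Nullstellensatz,
a power of each lies in the ideal of $S$ generated by the $\s^i(s)$ with
$i<b$. Since elements of $S$ are bounded on $Z_0$, the lemma follows.
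\end{proof}

\section{A Bernstein--Walsh inequality}\label{sec:BW}

In this section we bound homogeneous functions from below at the points where
suprema over $Z_n$ are attained.

Fix a complete algebraically closed extension $K'$ of $K$ and a point
$\zeta\in K'^e$ such that $|p(\zeta)|=\|p\|$ for all $p\in K[y]$. Here and in
Section~\ref{sec:bounded}, points have coordinates in $K'$. This does not
change the numbers $M_n(Y)$, because the spectral norm of an affinoid algebra
is unchanged by extension of scalars.

A point of $Z$ is \emph{generic} if it lies on no proper subvariety defined
over $K$. Evaluation at a generic point is an embedding $F\to K'$. If
$\|\pi\F^n(x)-\zeta\|<1$, then $|p(\pi\F^n(x))|=\|p\|$ for all $p\in K[y]$,
so $x$ is generic. Put
\[
  \Sigma_n=\{x\in Z:\pi\F^n(x)=\zeta\}\subset Z_n,\qquad
  \|f\|_n=\max_{\Sigma_n}|f|.
\]
By \eqref{eq:roots}, for $f\in\bar S$ the number $\|f\|_n$ is the supremum of
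$|f|$ over the points of the normalization above $Z_n$. In particular,
$M_n(Z)=\max_{\Sigma_n}\|A_n\|$.

The first lemma is a form of Izumi's inequality.

\begin{lemma}\label{lem:izumi}
There is a $c>0$ such that $|f(x)|\ge c^{\deg f}\|f\|_0$ for all
$x\in\Sigma_0$ and all nonzero homogeneous $f\in\bar S$.
\end{lemma}

\begin{proof}
The set $\Sigma_0$ is finite, so it suffices to compare two of its points $x$
and $x'$. Join them by an irreducible curve in the normalization of $Z_{K'}$
\cite[\S6]{Mum}, and let $X$ be the smooth projective model of this curve.
Choose closed disks in $X$ about points above $x$ and $x'$, so small that
$\|\pi-\zeta\|<1$ on them. Their points map to generic points of $Z$, so $f$
has no zero on them. Hence $|f(x)|$ and $|f(x')|$ are the values of $|f|$ at
the boundary points of the two disks in the Berkovich curve $X^{\rm an}$.
These points do not depend on $f$, and they are joined by a path of finite
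length.

Since $\bar S$ is generated by finitely many homogeneous elements, $f$ has at
most $C\deg f$ poles on $X$. By the slope formula \cite[Theorem~5.15]{BPR},
$\log|f|$ is piecewise affine on $X^{\rm an}$, is harmonic away from the zeros
and poles, and has slopes at these points given by their orders. All of its
slopes are therefore bounded by the number of poles. Thus
$\bigl|\log|f(x)|-\log|f(x')|\bigr|\le C\deg f$.
\end{proof}

\begin{definition}
For $a\ge0$, let $\Pcal_a$ be the set of functions on the generic points of
$Z$ of the form $u=\max_i|f_i|^{1/m_i}$. Here the $f_i\in\bar S$ are finitely
many homogeneous elements, the $m_i$ are positive integers, and
$\deg f_i\le am_i$. We put $\|u\|_n=\max_{\Sigma_n}u$.
\end{definition}

We have $\tau Z_0\subset Z_n\subset Z_0$ when $|\tau|=1/\|\F\|$. So every
$u\in\Pcal_a$ satisfies
\begin{equation}\label{eq:norms}
  \|\F\|^{-a}\|u\|_0\le\|u\|_n\le\|u\|_0.
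\end{equation}

\begin{proposition}\label{prop:BW}
For every $\eta>0$ there is a $c\in(0,1]$ with the following property. Let
$x\in\Sigma_n$ satisfy $|\gd(x)|\ge\eta$, and let
$M\ge\max_{0\le j\le n}M_j(Z)$. Then
\[
  u(x)\ge(cM^{-2\nu})^a\|u\|_0\qquad\text{for all $a\ge0$ and $u\in\Pcal_a$.}
\]
\end{proposition}

\begin{proof}
It suffices to treat $u=|f|$ and $a=\deg f$, with $f\ne0$. Fix $r_0\in|K^*|$
with $r_0<\min(1,\eta^2)$. Hensel's lemma, applied to the minimal polynomial
of $\theta$, gives an analytic section $\psi:\bar B(\pi(x),r_0)\to Z_0$ of
$\pi$ through $x$, along which $\gd$ does not vanish. By Cauchy's estimate,
$\psi$ is Lipschitz with constant $1/r_0$.

Choose $r\in|K^*|$ with $\frac12r_0\le\|\F\|M^2r<r_0$. For
$w\in\bar B(\pi(x),r)$, Lemma~\ref{lem:shadow} gives
$\|\pi\F^n(\psi(w))-\zeta\|<1$, so $\psi(w)$ is generic. The analytic function
$f\circ\psi$ therefore has no zero on $\bar B(\pi(x),r)$, and its absolute
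value there is $|f(x)|$.

Let $p\in K[y]$ be the norm of $f$ along $\pi$. It has degree $\nu a$, so
\[
  |f(x)|\,\|f\|_0^{\nu-1}\ge\sup_{\bar B(\pi(x),r)}|p|\ge r^{\nu a}\|p\|.
\]
Finally $\|p\|=|p(\zeta)|=\prod_{\Sigma_0}|f|\ge c^{\nu a}\|f\|_0^\nu$ by
Lemma~\ref{lem:izumi}.
\end{proof}

The next lemma says that maximizing over preimages lowers the degree.

\begin{lemma}\label{lem:push}
Let $h\in\bar S^{\otimes(j+1)}$ be multihomogeneous of degrees
$(a_0,\dots,a_j)$, and let $n_1,\dots,n_j\ge0$. Then the function
\[
  x\longmapsto\max\bigl\{|h(x,z_1,\dots,z_j)|:z_i\in Z,\ \F^{n_i}(z_i)=x\bigr\}
\]
belongs to $\Pcal_a$, where $a=a_0+\sum_{i\ge1}a_id^{-n_i}$.
\end{lemma}

\begin{proof}
Let $F_i$ be $F$, viewed as an $F$-algebra through $\s^{n_i}$. Then $h$
defines an element of the finite $F$-algebra
$F_1\otimes_F\dots\otimes_FF_j$ that is integral over $\bar S$. Its
characteristic polynomial $X^m+\sum f_lX^{m-l}$ thus has coefficients in
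$\bar S$. The roots at a generic $x$ are the values $h(x,z_1,\dots,z_j)$, so
the function in question is $\max|f_l|^{1/l}$.

Let $n=\max n_i$. Scaling $x$ by $\tau^{d^n}$ and $z_i$ by $\tau^{d^{n-n_i}}$
is an automorphism of the whole situation, and it multiplies $h$ by
$\tau^{ad^n}$. So $f_l$ is zero or homogeneous of degree $al$.
\end{proof}

\section{Green functions of infinite H\"older exponent}\label{sec:bounded}

We now show that subexponential growth of the derivatives forces them to be
bounded.

\begin{theorem}\label{thm:bounded}
If $\lambda(\f)=1$, then $(M_n(Z))$ is bounded for every invariant cone $Z$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:induction}, we may assume that $Z\ne\{0\}$ is irreducible
and that the result holds for smaller invariant cones. By
Proposition~\ref{prop:LM} we have $\rho(Z)\le1$. We shall prove that
\begin{equation}\label{eq:selfimprove}
  M_n(Z)\le CM^{1/2},\qquad\text{where }M=\max_{0\le j\le n}M_j(Z).
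\end{equation}
Applied to all indices up to $n$, this gives $M\le C^2$, as required.

\smallskip\noindent\emph{Step 1: removing the kernel.}
The kernels of the $A_n$ in $F^{N+1}$ increase, so they are constant for
$n\ge m$, for some $m\ge1$. Let $q$ be the rank of $A_m$ over $F$. We may
assume that $q\ge1$. For generic $x$ put
\[
  E_x=K'^{N+1}/\ker A_m(x),\qquad\|w\|_x=\|A_m(x)w\|.
\]
Then $A(x)$ induces an isomorphism $E_x\to E_{\F(x)}$. Its norm is at most $C$
for $x\in Z_0$, because $A_m(\F(x))A(x)=A(\F^m(x))A_m(x)$.

\smallskip\noindent\emph{Step 2: good points.}
Put $a=qd^m$, and fix $\ell$ so large that
$\delta=2\nu ad^{-\ell}\le1/(4q)$. The elements $f\in S$ for which the rows of
$fA_m$ are $S$-linear combinations of the rows of $A_{m+\ell}$ form a nonzero
homogeneous ideal. Choose a nonzero homogeneous $s\in\gd S$ of positive degree
with $\s^\ell(s)$ in this ideal. Let $Y$ and $b$ be given by
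Lemma~\ref{lem:trap}. By induction, $M'=\sup_nM_n(Y)$ is finite. Fix
$\epsilon\in|K^*|$ with $\epsilon\le(\|\F\|M'^2)^{-1}$, and let $\eta$ be as
in that lemma.

Call a generic point $x\in Z_0$ \emph{good} if $|s(x)|\ge\eta$. At a good
point we have $|\gd(x)|\ge c$, and the choice of $s$ gives
\begin{equation}\label{eq:inverse}
  \|A_\ell(z)w\|_x\ge c\|w\|_z\qquad
  \text{for all $z\in Z$ with $\F^\ell(z)=x$.}
\end{equation}

Points near $Y$ are controlled directly:
\begin{equation}\label{eq:nearY}
  x\in B_n,\ z\in Y,\ \|x-z\|\le\epsilon
  \quad\Longrightarrow\quad\|A_n(x)\|\le1/\epsilon.
\end{equation}
Indeed, $z\in B_0$. If $z\in B_j$ with $j<n$, then
$\|\F^j(x)-\F^j(z)\|\le1/\|\F\|$ by Lemma~\ref{lem:shadow}, and so
$z\in B_{j+1}$. Hence $z\in Y_n$. The same lemma now gives
$\bar B(z,\epsilon)\subset B_n$, and \eqref{eq:nearY} follows from Cauchy's
estimate.

\smallskip\noindent\emph{Step 3: almost invariant lattices.}
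Fix $n\ge1$, and choose $\beta\in K$ with $1<|\beta|\le2^{1/n}$. No constant
below depends on $\beta$. As $\rho(Z)\le1$, there is an $n_0$ such that
$M_i(Z)\le|\beta|^i$ for all $i>n_0$. For generic $x$, let
$\Lambda_x\subset E_x$ be the module over the valuation ring of $K'$ generated
by the columns of the matrices
\[
  \beta^{-i}A_i(z),\qquad 0\le i\le n_0,\quad z\in Z,\quad\F^i(z)=x.
\]
For $x\in Z_0$, allowing $i>n_0$ would add only vectors with integral
coordinates, and these are already generated by the columns with $i=0$.
Therefore
\begin{equation}\label{eq:lattice}
  A(x)\Lambda_x\subset\beta\Lambda_{\F(x)}\qquad\text{for generic $x\in Z_1$.}
\end{equation}

By the theory of elementary divisors, $E_x$ has an orthonormal basis such that
$\Lambda_x$ is generated by multiples of the basis vectors, of norms
$t_1(x)\ge\dots\ge t_q(x)>0$. We call such a basis \emph{adapted}. The product
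$u_j=t_1\cdots t_j$ is the largest absolute value of a $j\times j$ minor
formed from the columns of the matrices $\beta^{-i}A_m(x)A_i(z)$. The entries
of $A_i$ are homogeneous of degree $d^i-1$, so Lemma~\ref{lem:push} gives
$u_j\in\Pcal_a$. By the same lemma,
\[
  u'_j(x)=\max\{u_j(z):z\in Z,\ \F^\ell(z)=x\}
\]
belongs to $\Pcal_{a/d^\ell}$. Moreover,
$\|u'_j\|_0=\|u_j\|_\ell\ge c\|u_j\|_0$ by \eqref{eq:norms}.

Let $x$ be a good point of $\Sigma_0\cup\dots\cup\Sigma_n$. By
\eqref{eq:inverse} and \eqref{eq:lattice} we have $u_j(x)\ge cu'_j(x)$.
Applying Proposition~\ref{prop:BW} to $u'_j$, we obtain
\[
  cM^{-\delta}\|u_j\|_0\le u_j(x)\le\|u_j\|_0.
\]
Since $t_j=u_j/u_{j-1}$, with $u_0=1$, any two such points $x,x'$ satisfy
\begin{equation}\label{eq:ratio}
  t_j(x')/t_j(x)\le CM^{2\delta}\qquad(1\le j\le q).
\end{equation}

\smallskip\noindent\emph{Step 4: the estimate along an orbit.}
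Let $x\in\Sigma_n$ and $x_i=\F^i(x)\in\Sigma_{n-i}$. Let $k\le n$ be the first
index for which $x_k$ is within $\epsilon$ of a point of $Y$, with $k=n$ if
there is none. By \eqref{eq:nearY} it suffices to bound $\|A_k(x)\|$, and we
may assume that $k\ge m+b$.

By Lemma~\ref{lem:trap}, any $b$ consecutive indices below $k$ include one for
which $x_i$ is good. Let $i_0<\dots<i_p$ be all such indices in $[0,k-m]$, and
put $z_l=x_{i_l}$. Let $X_l$ be the matrix, in adapted bases, of the map
$E_{z_{l-1}}\to E_{z_l}$ induced by the derivative. Then
\[
  \|A_k(x)\|\le C\|A_{i_p-i_0+m}(z_0)\|\le C\|X_p\cdots X_1\|.
\]
Step~1 gives $\|X_l\|\le C$, and \eqref{eq:lattice} gives
\begin{equation}\label{eq:entries}
  |(X_l)_{jj'}|\le|\beta|^{i_l-i_{l-1}}\,t_j(z_l)/t_{j'}(z_{l-1}).
\end{equation}

An entry of $X_p\cdots X_1$ is a sum of products
$\prod_l(X_l)_{j_lj_{l-1}}$. Cut the sequence $j_0,\dots,j_p$ as follows: go
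from $j_0$ to its last occurrence, take one step, go to the last occurrence of
the new value, and so on. This produces at most $q$ loops and at most $q-1$
single steps. Along a loop the bounds \eqref{eq:entries} telescope, and
\eqref{eq:ratio} applies. Each product thus has absolute value at most
\[
  |\beta|^n(CM^{2\delta})^qC^{q-1}\le C M^{1/2}.
\]
This proves \eqref{eq:selfimprove}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
If $\alpha(\f)=\infty$, then $\lambda(\f)=1$ by (a). Theorem~\ref{thm:bounded}
and Proposition~\ref{prop:LM} show that $L=\sup L_n$ is finite. Letting
$n\to\infty$ in Proposition~\ref{prop:osc}(a), we see that $\mG$ is constant
on every disk of radius less than $1/L$.
\end{proof}

\section{Transfer operators and a trace formula}\label{sec:trace}

For the rest of the paper $K$ has characteristic zero, and points again have
coordinates in $K$. We keep the irreducible invariant cone $Z$ and the
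notation of Section~\ref{sec:cones}. For $h\in S$ we have
$\|h\|_n=\sup_{Z_n}|h|$. The degree of an inhomogeneous element is that of its
top homogeneous part.

Let $\Omega^j$ be the space of rational $j$-forms on $Z$. It has the $F$-basis
$(dy_I)_{|I|=j}$, and we put $dy=dy_1\wedge\dots\wedge dy_e$. A form is
\emph{regular} if it is regular on the smooth locus of the normalization of
$Z$. The regular $j$-forms make up the double dual of $\Omega^j_{\bar S/K}$,
which is a finitely generated graded module, with $\deg dy_i=1$. So the
regular forms of bounded degree form a finite dimensional $K$-vector space.

For a finite surjection $\Psi$, let $\Psi_*$ be the trace on functions and
forms, characterized by $\Psi_*(f\,\Psi^*\omega)=\Psi_*(f)\,\omega$. It
preserves regularity. This is checked in codimension one, where the map is
$t\mapsto t^m$ up to \'etale changes of coordinates. By homogeneity, $\pi_*$
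does not increase degrees, and $\deg\F^n_*\omega\le d^{-n}\deg\omega$. For a
regular $e$-form $\omega$ and a multi-index $\gamma$, let
$\langle\omega\rangle_\gamma$ be the coefficient of $y^\gamma dy$ in
$\pi_*\omega$.

\begin{proposition}\label{prop:trace}
For $u\in S$ and $n\ge1$, the sum
\[
  \tau_n(u)=\sum_\gamma\Bigl\langle\F^n_*\Bigl(u\,y^\gamma
  \bigwedge_{i=1}^e\bigl(d\s^n(y_i)-dy_i\bigr)\Bigr)\Bigr\rangle_\gamma
\]
has only finitely many nonzero terms, and
\[
  |\tau_n(u)|\le\max\{|u(x)|:x\in Z,\ \pi\F^n(x)=\pi(x)\}.
\]
\end{proposition}

\begin{proof}
Put $\Psi=\pi\F^n$. The map $(x,t)\mapsto(\Psi(x)-t\pi(x),t)$ from
$Z\times\Aff^1$ to $\Aff^{e+1}$ is homogeneous when $t$ has weight $d^n-1$,
and only the origin maps to the origin. It is therefore finite. The trace of
$u$ along it is a polynomial $U(z,t)$, and \eqref{eq:roots} bounds $|U(0,1)|$
by the stated maximum. We show that $U(0,1)=\tau_n(u)$.

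The Lagrange--Good formula \cite{Good} states that the formal solution $w$ of
$w=z+t\,y(w)$ satisfies, for every power series $v$ at $z$,
\[
  \frac{v(w)}{\det(1-t\,Dy(w))}
  =\sum_\gamma\frac{t^{|\gamma|}}{\gamma!}\,\partial^\gamma(vy^\gamma)(z).
\]
Choose $z$ over which $\Psi$ is \'etale, and use $w=\Psi$ as a coordinate at
each point of $\Psi^{-1}(z)$. Apply the formula with $v=u\det(1-t\,Dy)$, and
sum over these points. This gives
\[
  U(z,t)=\sum_\gamma\frac{t^{|\gamma|}}{\gamma!}\,\partial^\gamma
  \left(\frac{\Psi_*\bigl(uy^\gamma\bigwedge_i(d\Psi_i-t\,dy_i)\bigr)}{dy}
  \right)(z).
\]
The polynomial in parentheses has degree at most $d^{-n}(\deg u+|\gamma|)$ in
$z$, so the sum is finite. The identity is thus one of polynomials, and we may
put $z=0$ and $t=1$.
\end{proof}

Conversely, the value of a function at a single point can be recovered from
traces, by means of the classical Bezoutian.

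\begin{lemma}\label{lem:bezout}
There are $0\ne\gj\in S$ and $C_0>0$ with the following property. Let
$x\in Z_n$, and suppose that $\Psi=\pi\F^n$ is \'etale over $\Psi(x)$. Then
there is an $h\in S$ with $\deg h\le C_0d^n$ and $\|h\|_n\le C_0\|\F\|^{en}$
such that
\[
  \frac{\Psi_*(hf\,dy)}{dy}(\Psi(x))=\gj(x)f(x)\qquad\text{for all $f\in S$.}
\]
\end{lemma}

\begin{proof}
Choose a tuple $p$ of $N+1-e$ polynomials vanishing on $Z$ such that the
Jacobian determinant $\gj$ of $(p,\pi)$ does not vanish identically on $Z$.
Write
\[
  p(x')-p(x)=H_0(x,x')(x'-x),\qquad\F(x')-\F(x)=H(x,x')(x'-x)
\]
with polynomial matrices, where $H$ has degree $d-1$ and $\|H\|\le\|\F\|$.
Let $h(x')$ be the determinant of the square matrix whose rows are those of
$H_0(x,x')$ followed by those of
\[
  \pi\,H(\F^{n-1}(x),\F^{n-1}(x'))\cdots H(x,x').
\]
The bounds for $\deg h$ and $\|h\|_n$ are immediate. If $x'\in Z$ and
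$\Psi(x')=\Psi(x)$, then the matrix kills $x'-x$, so $h(x')=0$ unless $x'=x$.
At $x'=x$ it is the Jacobian matrix of $(p,\Psi)$, so
$h(x)\,(dy/d\Psi)(x)=\gj(x)$.
\end{proof}

The sum $\tau_n$ involves the traces of $j$-forms for every $j$, whereas
Lemma~\ref{lem:bezout} involves only $j=e$. To separate these terms we need an
input from complex dynamics.

\begin{lemma}\label{lem:complex}
Let $\F$ be a finite homogeneous self-map of $\CC^{N+1}$ of degree $d\ge2$,
and let $Z$ be an irreducible invariant cone of dimension $e\ge1$. Every dense
Zariski open subset $U$ of the smooth locus of $Z$ contains an entire periodic
orbit that is repelling for $\F|_Z$.
\end{lemma}

\begin{proof}
We use \cite[Theorem~1.1]{DNT}. It concerns a dominant meromorphic self-map of
a compact K\"ahler manifold whose topological degree $d_t$ exceeds its other
dynamical degrees. Such a map has $(1+o(1))d_t^n$ repelling points of period
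$n$, and they equidistribute towards a measure that gives no mass to proper
analytic subsets.

The map $\F$ extends to an endomorphism of $\PP^{N+1}$ of degree $d$. It
induces a rational self-map of a resolution of the closure of $Z$. Computing
with the pullback of the hyperplane class, which is big and nef, we see that
its dynamical degrees are $1,d,\dots,d^e$. Hence $U$ contains $(1+o(1))d^{ne}$
repelling points of period $n$. The equation $\F^n(x)=x$ has finitely many
solutions, and by B\'ezout's theorem only $O(d^{n(e-1)})$ of them lie in
$Z\smallsetminus U$. So only $O(nd^{n(e-1)})$ solutions in $Z$ have an orbit
that leaves $U$.
\end{proof}

\begin{definition}
Let $\Gamma$ be a $g\times g$ matrix over $F$, and put
$\Gamma_n=\s^{n-1}(\Gamma)\cdots\s(\Gamma)\Gamma$. An $F$-subspace
$U\subset F^g$ is \emph{stable} if $\Gamma U$ lies in the $F$-span of $\s(U)$.
We call $\Gamma$ \emph{simple} if it is invertible and its only stable
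subspaces are $0$ and $F^g$.
\end{definition}

A flag of stable subspaces amounts to an invertible $T$ for which
$\s(T)^{-1}\Gamma T$ is block upper triangular. The kernel of $\Gamma$ is
always stable. So for a maximal stable flag, each diagonal block is simple or
zero.

Let $\Gamma$ be simple. On $W_j=(\Omega^j)^g$ define the \emph{transfer
operator}
\[
  \kappa(w)=\F_*(\Gamma w),\qquad\text{so that}\qquad
  \kappa^n(w)=\F^n_*(\Gamma_nw).
\]
For $f\in F$ we have $f\kappa=\kappa\s(f)$. Let $\Dcal$ be the $K$-algebra of
formal finite sums $\sum_{\ell\ge0}\kappa^\ell h_\ell$ with $h_\ell\in F$,
subject to this relation. Each $W_j$ is a left $\Dcal$-module.

\begin{proposition}\label{prop:density}
Let $\Gamma$ be simple, let $V_j\subset W_j$ be finite dimensional
$K$-subspaces for $0\le j\le e$, and let $\psi:V_e\to W_e$ be $K$-linear. Then
there are $0\ne s\in S$ and $\delta=\sum\kappa^\ell h_\ell$, with all
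$h_\ell\in S$, such that
\[
  \delta=s\psi\ \text{ on $V_e$},\qquad\delta=0\ \text{ on $V_j$ for $j<e$.}
\]
\end{proposition}

\begin{proof}
Let $J=(\partial\s(y_i)/\partial y_{i'})$. In the bases $dy_I$, the operator
$\kappa$ on $W_j$ takes the form $w\mapsto\F_*(\Gamma^{(j)}w)$ on vectors of
functions, where
\[
  \Gamma^{(j)}=\Gamma\otimes{\textstyle\bigwedge^j}({}^tJ^{-1}).
\]
The trace pairing of $F$ over $\s(F)$ is nondegenerate. It follows that the
submodules of $W_j$ are the stable subspaces of $\Gamma^{(j)}$. It also follows
that the homomorphisms between the modules defined in this way by two matrices
$\Gamma'$ and $\Gamma''$ are the matrices $X$ with $\s(X)\Gamma'=\Gamma''X$.
In particular $W_e$ is a simple module, since $\Gamma^{(e)}=\Gamma/\det J$.

We establish two more properties of $W_e$. A failure of either would be
expressed by finitely many identities in $F$. These are defined, together with
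$Z$ and $\F$, over a countable algebraically closed subfield of $K$, which we
embed in $\CC$. Lemma~\ref{lem:complex} then provides a point $x$ of some
period $n$ with the following properties. Along its orbit, $\pi$ is \'etale
and the finitely many nonzero functions involved are finite and nonzero. Every
eigenvalue of $J_n(x)$ has complex modulus greater than $1$.

\emph{The endomorphism ring of $W_e$ is $K$.} An endomorphism $X$ is conjugate
to $\s(X)$, so the coefficients of its characteristic polynomial are fixed by
$\s$. If a nonconstant $f\in F$ were fixed by $\s$, then $df(x)\ne0$ would show
that $1$ is an eigenvalue of $J_n(x)$. So these coefficients lie in $K$. Then
$X$ has an eigenvalue in $K$, and it is scalar by simplicity.

\emph{For $j<e$, the module $W_e$ is not a subquotient of $W_j$.} Otherwise
$\Gamma^{(e)}$ is a diagonal block of some block triangular matrix
$\s(T)^{-1}\Gamma^{(j)}T$. Every eigenvalue of $\Gamma_n(x)/\det J_n(x)$ is
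then an eigenvalue of $\Gamma_n(x)\otimes\bigwedge^j({}^tJ_n(x)^{-1})$. But
$\Gamma_n(x)$ is invertible and $x$ is repelling, so the smallest eigenvalue
of the first matrix has strictly smaller modulus than every eigenvalue of the
second.

By the first property and Jacobson's density theorem, the restriction map
$\Dcal\to\operatorname{Hom}_K(V_e,W_e)$ is surjective. Let $\mathcal I$ be the
left ideal annihilating all $V_j$ with $j<e$. Then $\Dcal/\mathcal I$ embeds
in a finite direct sum of modules $W_j$ with $j<e$. The cokernel of
$\mathcal I\to\operatorname{Hom}_K(V_e,W_e)$ is a sum of copies of $W_e$, and
it is a quotient of $\Dcal/\mathcal I$. By the second property it is zero.

So some $\sum\kappa^\ell h_\ell\in\mathcal I$ restricts to $\psi$. Multiplying
on the left by $s$ replaces $h_\ell$ by $\s^\ell(s)h_\ell$, and these all lie
in $S$ for a suitable nonzero $s\in S$.
\end{proof}

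\section{Periodic points and the H\"older exponent}\label{sec:periodic}

In this section we complete the proof of Theorem~\ref{thm:main}. Write
$\lper=\lper(\f)$. If $\F^n(x)=x\ne0$, then $A_n(x)x=d^nx$, and the map induced
on $K^{N+1}/Kx$ is the derivative of $\f^n$ at $[x]$. Also $A_n(0)=0$ for
$n\ge1$. Thus at every fixed point of $\F^n$, the eigenvalues of $A_n$ have
absolute value at most $\lper^n$.

Lemma~\ref{lem:bezout} loses a factor $\|\F\|^{en}$, which we shall remove by
taking tensor powers. Fix $k\ge1$ and let $E=A^{\otimes k}$, so that
$\|E_n(x)\|=\|A_n(x)\|^k$. Constants may now depend on $k$. Choose a matrix
$T$ over $S$, with $D=\det T\ne0$, such that $\s(T)^{-1}ET$ is block upper
triangular and each diagonal block is simple or zero. If $\Gamma$ is one of
these blocks, then $\Gamma_n$ is the corresponding block of
$\s^n(T)^{-1}E_nT$. Hence $\s^n(D)\Gamma_n$ has entries in $S$, of degree at
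most $Cd^n$.

\begin{proposition}\label{prop:key}
For each simple diagonal block $\Gamma$ there is a nonzero $s\in S$ such that
\[
  \|s\,\s^n(D)\,\Gamma_n\|_n\le C\bigl(\|\F\|^e\lper^k\bigr)^n
  \qquad\text{for all $n\ge0$.}
\]
\end{proposition}

\begin{proof}
It suffices to treat large $n$.

\smallskip\noindent\emph{Step 1: localization at periodic points.}
Let $b_i=\theta^{i-1}$ for $1\le i\le\nu$, and let $(b_i^*)$ be the dual basis
of $F$ over $K(y)$ for the trace pairing. Then $\gd b_i^*\in S$. Put
$c_i=\gd^2D^2b_i^*\in DS$ and
\begin{align*}
  u_n&=\tr(\Gamma_n)\sum_ib_i\s^n(c_i)\\
  &=\s^n(\gd D)\cdot\tr\bigl(\s^n(D)\Gamma_n\bigr)\cdot
    \sum_ib_i\s^n(\gd b_i^*).
\end{align*}
The three factors in the second line belong to $S$.

Suppose that $\pi\F^n(x)=\pi(x)$ and $u_n(x)\ne0$. The first factor shows that
$\gd$ and $D$ do not vanish at $\F^n(x)$. On a fiber of $\pi$ where $\gd\ne0$,
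we have $\sum b_i(x)b_i^*(x')=0$ for $x'\ne x$. So the third factor shows that
$\F^n(x)=x$. The eigenvalues of $\Gamma_n(x)$ are then among those of
$E_n(x)$. Proposition~\ref{prop:trace} now gives
\begin{equation}\label{eq:taubound}
  |\tau_n(hu_n)|\le C\lper^{kn}\max_{x\in Z,\ \F^n(x)=x}|h(x)|
  \qquad\text{for all $h\in S$.}
\end{equation}

\smallskip\noindent\emph{Step 2: expansion of the trace.}
Let $W_j(m)$ be the finite dimensional space of $w\in W_j$ such that $Dw$ is
regular of degree at most $m$. For regular $v\in W_j$ we have
$D\kappa^n(v)=\F^n_*(\s^n(D)\Gamma_nv)$, so
\begin{equation}\label{eq:degree}
  \kappa^n(v)\in W_j(C+d^{-n}\deg v).
\end{equation}
Let $\mathbf e_1,\dots,\mathbf e_g$ be the standard basis of $F^g$. For an
index $\iota=(I,i,a,\gamma)$ and for $w=(w_1,\dots,w_g)\in\bigcup_mW_{|I|}(m)$,
put
\[
  v_\iota=b_iy^\gamma dy_I\,\mathbf e_a,\qquad
  \chi_\iota(w)=\langle c_iw_a\wedge dy_{I^c}\rangle_\gamma.
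\]
The linear form $\chi_\iota$ vanishes on $W_{|I|}(m)$ if $|\gamma|>m+C$. By
the definition of the dual basis,
\begin{equation}\label{eq:reproduce}
  \sum_{\iota:\,|I|=e}\chi_\iota(w)v_\iota=\gd^2D^2w
  \qquad\text{for $w\in W_e(m)$.}
\end{equation}
Expand the wedge product in the definition of $\tau_n$, and use the projection
formula to move $\s^n(c_i)$ and $(\F^n)^*dy_{I^c}$ across $\F^n_*$. The result
is
\begin{equation}\label{eq:expand}
  \tau_n(hu_n)=\sum_\iota\pm\chi_\iota\bigl(\kappa^n(hv_\iota)\bigr)
  \qquad(h\in S),
\end{equation}
with signs that depend only on $I$.

\smallskip\noindent\emph{Step 3: isolating the $e$-forms.}
From now on $\deg h\le C_0d^n$, with $C_0$ as in Lemma~\ref{lem:bezout}. By
\eqref{eq:degree}, there is an $m$ independent of $n$ and $h$ such that
$\kappa^n(hv_\iota)\in W_{|I|}(m)$ whenever $|\gamma|\le d^n$. Put
$V_j=W_j(m)$.

Let $\psi$ run over a basis of the dual space of $V_e$, and let $1\le a\le g$.
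By Proposition~\ref{prop:density}, there is an element
$\delta=\sum\kappa^\ell h_\ell$, with $h_\ell\in S$, that kills $V_j$ for
$j<e$ and satisfies
\[
  \delta(w)=\psi(w)\,s_0\,dy\,\mathbf e_a\qquad(w\in V_e).
\]
One nonzero $s_0\in S$ serves for the finitely many pairs $(\psi,a)$. Since
$\delta\kappa^n=\sum\kappa^{n+\ell}\s^n(h_\ell)$, formula \eqref{eq:expand}
gives
\[
  \sum_\ell\tau_{n+\ell}\bigl(\s^n(h_\ell)\,h\,u_{n+\ell}\bigr)
  =\sum_\iota\pm\chi_\iota\bigl(\delta\kappa^n(hv_\iota)\bigr).
\]
The periodic points of $Z$ lie in $Z_n$, so by \eqref{eq:taubound} the left
side has absolute value at most $C\lper^{kn}\|h\|_n$.

On the right, $\delta\kappa^n(hv_\iota)$ lies in $W_{|I|}(C+d^{-n}|\gamma|)$
by \eqref{eq:degree}. So for large $n$ the terms with $|\gamma|>d^n$ vanish.
Among the other terms, those with $|I|<e$ vanish by the choice of $\delta$.
For large $n$, formula \eqref{eq:reproduce} shows that what remains is
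\[
  \pm\sum_{|I|=e,\ |\gamma|\le d^n}
  \psi\bigl(\kappa^n(hv_\iota)\bigr)\chi_\iota(s_0\,dy\,\mathbf e_a)
  =\pm\psi\bigl(\kappa^n(hs_1\,dy\,\mathbf e_a)\bigr),
\]
where $s_1=\gd^2D^2s_0$ and $\kappa^n(hs_1\,dy\,\mathbf e_a)\in V_e$.

All norms on $V_e$ are equivalent. It follows that for every entry $f$ of the
matrix $s_1\s^n(D)\Gamma_n$, the coefficients of the polynomial
$\pi_*\F^n_*(hf\,dy)/dy$ have absolute value at most $C\lper^{kn}\|h\|_n$.

\smallskip\noindent\emph{Step 4: evaluation.}
Let $x\in Z_n$ and $h$ be as in Lemma~\ref{lem:bezout}. Evaluating the
polynomial of Step~3 at $\pi\F^n(x)$, which has norm at most $1$, we get
\[
  |\gj(x)f(x)|\le C\lper^{kn}\|\F\|^{en}.
\]
The excluded points lie on a proper subvariety of $Z$, so by continuity the
inequality holds on all of $Z_n$. Take $s=\gj s_1$.
\end{proof}

\begin{theorem}\label{thm:periodic}
If $K$ has characteristic zero, then $\rho(Z)\le\lper(\f)$ for every invariant
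cone $Z$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:induction}, we may assume that $Z\ne\{0\}$ is irreducible
and that the result holds for smaller invariant cones. Fix $k$, keep the
notation above, and put $\mu=2\|\F\|^e\lper^k$. Let $s\in S$ be an element of
positive degree that is divisible by $D$ and by the elements given by
Proposition~\ref{prop:key} for all the simple blocks. Let $s^\circ$ be its top
homogeneous part, and let $Y$ and $b$ be attached to $s^\circ$ by
Lemma~\ref{lem:trap}.

Since $\rho(Y)^k<\mu$, there is an $m\ge1$ with $M_m(Y)^k\le\mu^m$. Put
$\epsilon=1/\|\F^m\|$. If $x\in B_m$ is within $\epsilon$ of $z\in Y$, then
$z\in Y_m$ and $\|A_m(x)-A_m(z)\|\le1$. Hence
\begin{equation}\label{eq:block}
  \|E_m(x)\|\le\mu^m.
\end{equation}
Let $\eta$ correspond to $\epsilon$ in Lemma~\ref{lem:trap}.

Now let $x\in Z_n$ and $x_i=\F^i(x)$. Multiplying $x$ by a unit $t$ changes
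neither $\|E_n(x)\|$ nor the numbers $|s^\circ(x_i)|$. The quantity
$s(\F^i(tx))$ is a polynomial in $t$ having $s^\circ(x_i)$ as a coefficient.
By choosing $t$ outside finitely many residue classes, we may therefore assume
that $|s(x_i)|\ge|s^\circ(x_i)|$ for $0\le i\le n$.

Call the index $i$ \emph{good} if $|s(x_i)|\ge\eta$. Suppose that
$0\le i\le i'\le n$ and that no good index lies strictly between $i$ and $i'$.
Then $x_j$ is within $\epsilon$ of $Y$ for $i<j\le i'-b$. Cutting this stretch
into pieces of length $m$ and using \eqref{eq:block}, we get
\begin{equation}\label{eq:gap}
  \|E_{i'-i}(x_i)\|\le C\mu^{i'-i}.
\end{equation}

We claim that $\|E_n(x)\|\le C\mu^n$. If there is no good index, this is
\eqref{eq:gap}. Otherwise let $i_0<\dots<i_p$ be the good indices. The
matrices $T(x_{i_l})^{\pm1}$ have norm at most $C$. The matrices
\[
  X_l=T(x_{i_l})^{-1}E_{i_l-i_{l-1}}(x_{i_{l-1}})\,T(x_{i_{l-1}})
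\]
are block upper triangular, with $q$ diagonal blocks, say, and
$\|X_l\|\le C\mu^{i_l-i_{l-1}}$ by \eqref{eq:gap}. A product of consecutive
diagonal blocks in a fixed position equals $\Gamma_{i'-i}(x_i)$ for some good
$i<i'$. It has norm at most $C\mu^{i'-i}$ by Proposition~\ref{prop:key}.

Each term in the block expansion of $X_p\cdots X_1$ consists of at most $q$
such products and at most $q-1$ off-diagonal blocks. Hence
$\|X_p\cdots X_1\|\le C\mu^{i_p-i_0}$. Applying \eqref{eq:gap} to the
intervals $[0,i_0]$ and $[i_p,n]$ proves the claim.

Thus $\rho(Z)^k\le2\|\F\|^e\lper^k$. Take $k$th roots and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Theorem~\ref{thm:periodic} for $Z=\Aff^{N+1}$ and Proposition~\ref{prop:LM}
give $L_n=O(\mu^n)$ for every $\mu>\lper(\f)$. Together with \eqref{eq:easy},
this shows that $\lambda(\f)=\lper(\f)$. The formula for $\alpha(\f)$ follows
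from (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \cite[Theorem~1]{KS}, the iterates are uniformly Lipschitz near each point
of the Fatou set, so (a) implies (b). Theorem~\ref{thm:main}(b) shows that (b)
implies (c), and Theorem~\ref{thm:main}(c) shows that (c) implies (d).
Proposition~\ref{prop:osc}(a) shows that (d) implies (e). Finally,
Proposition~\ref{prop:osc}(b) shows that (e) implies (a).
\end{proof}

\end{document}
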